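\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm I}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dS}{\,\mathrm dS}
\newcommand{\diver}{\operatorname{div}}

\title[Mean-convex stationary domains for Robin torsion]
{Rigidity of Mean-Convex Stationary Domains\\ for Robin Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35B50, 49Q10, 53C24}
\keywords{Robin torsional rigidity, stationary domains, overdetermined
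problems, mean convexity, Reilly's formula}

\begin{document}

\begin{abstract}
We prove that balls are the only bounded mean-convex domains in $\R^3$ that
are stationary for Robin torsional rigidity at fixed volume. This holds for
every positive Robin parameter $\beta$, with no restriction on the topology,
on the individual principal curvatures, or on the Lagrange multiplier. In
arbitrary dimension we obtain the same conclusion when
$\beta|\Omega|\ge6|\partial\Omega|$. The Bochner formula for the Robin
torsion function involves the whole second fundamental form, which mean
convexity does not control. We therefore split this function into the
Dirichlet torsion function and a harmonic function, and bound the gradients
of both torsion functions pointwise in terms of the harmonic one. These
bounds, together with a weighted combination of the Reilly, Rellich and
Pohozaev identities, reduce rigidity to differential inequalities in one
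variable, which we solve explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix $n\ge2$, $0<\alpha<1$ and $\beta>0$. Throughout, a domain is a nonempty
bounded connected open set $\Omega\subset\R^n$ with $C^{2,\alpha}$ boundary,
and $\nu$ is its outward unit normal. The problem
\begin{equation}\label{eq:state}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u_\nu+\beta u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
has exactly one solution, the Robin torsion function. It belongs to
$C^{2,\alpha}(\overline\Omega)$ by \cite[Theorem~6.31]{GT} and is positive on
$\overline\Omega$ by the maximum principle and Hopf's lemma. Its integral
$T_\beta(\Omega)=\int_\Omega u\dx$ is the Robin torsional rigidity.

Bucur and Giacomini \cite{BG1,BG2} proved that balls maximize $T_\beta$ at
fixed volume. The corresponding question about critical points is much less
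understood. Call $\Omega$ \emph{stationary} if the first variation of
$T_\beta$ vanishes along every smooth deformation that preserves volume to
first order. By \cite{BW,LY1}, this means that for some constant $C$,
\begin{equation}\label{eq:stationary}
-\beta^2u^2+\frac12|\nabla u|^2+\frac\beta2Hu^2-u=C
\qquad\text{on }\partial\Omega.
\end{equation}
Here $H$ is the sum of the principal curvatures, so that $H=n-1$ on the unit
sphere. Balls satisfy \eqref{eq:stationary} by symmetry. Bandle and Wagner
\cite{BW} asked whether they are the only such domains; see also
\cite[Remark~3.3]{LY1} and \cite[Conjecture~1.1]{LWY}.

The question lies between two classical theorems. As $\beta\to\infty$, the
system \eqref{eq:state}--\eqref{eq:stationary} formally becomes the
overdetermined problem solved by Serrin \cite{Serrin} and Weinberger
\cite{Weinberger}. As $\beta\to0$, it formally becomes the equation
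$H=\text{constant}$ solved by Alexandrov \cite{Alexandrov}. Moving planes
settle both limits. For finite $\beta$, however, \eqref{eq:stationary}
contains the unknown trace of $u$ and its tangential gradient, and the usual
comparison with reflected solutions is unavailable.

Li and Yang \cite{LY2} recently proved rigidity for simply connected planar
domains. Their proof uses the Airy stress function, a two-dimensional
object. They also give a $P$-function proof under a curvature bound, and
point out that it too is confined to the plane. In higher dimensions,
Gavitone and Molinarolo \cite{GM} proved rigidity when all principal
curvatures are at least $-\beta$ and $C$ equals the constant of the ball of
radius $n|\Omega|/|\partial\Omega|$. Barbato and Molinarolo \cite{BM} relaxed
this equality to an inequality when all principal curvatures exceed $-\beta$.
Thus these theorems restrict both the full second fundamental form and the
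multiplier.

We assume only that $\Omega$ is \emph{mean-convex}, that is, $H\ge0$ on
$\partial\Omega$. Our main result answers the question of Bandle and Wagner
for this class in three dimensions.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and let $\Omega\subset\R^3$ be a mean-convex domain. Then
$\Omega$ is stationary if and only if it is a ball.
\end{theorem}

Mean-convex domains in $\R^3$ include handlebodies of every genus and chains
of nearly round balls joined by thin necks. Their principal curvatures can
be arbitrarily negative. The same method applies in every dimension once the
Biot number $\beta|\Omega|/|\partial\Omega|$ exceeds an absolute constant.

\begin{theorem}\label{thm:all-n}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a mean-convex domain with
$\beta|\Omega|\ge6|\partial\Omega|$. Then $\Omega$ is stationary if and only
if it is a ball.
\end{theorem}

Neither theorem assumes anything about $C$. They do not settle the question
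in full: we prove nothing when $H$ changes sign, or when $n\ge4$ and the Biot
number is less than $6$. Mean convexity neither implies nor follows from the
curvature hypotheses of \cite{GM,BM}.

The arguments of \cite{GM,BM} apply the Bochner formula to $u$. This produces
the second fundamental form evaluated on the tangential gradient of $u$, a
term that has no sign on a mean-convex boundary. We avoid it in three steps.

First, we write $u=v+h$, where $v$ is the Dirichlet torsion function and $h$
is harmonic. As in Reilly's proof of Alexandrov's theorem \cite{Reilly}, the
Bochner formula for $v$ involves only $H$. The function $h$ is constant on a
ball. We may therefore use arbitrary functions of $h$ as weights without
destroying the equality case.

Second, we use $H\ge0$ to bound $\nabla u$, $\nabla v$ and their positive
combinations pointwise by explicit functions of $h$
(Proposition~\ref{prop:gradient}). These bounds involve no geometric
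quantity, such as the diameter or the size of a neck.

Third, we eliminate $H$ by \eqref{eq:stationary} and convert the resulting
tangential gradient into a volume integral by a weighted Rellich identity
\cite{Rellich} for $h$. The gradient bounds control the cubic terms that
appear. What remains is a system of inequalities for the weights, in one real
variable (Proposition~\ref{prop:criterion}). Any solution of that system
forces $D^2v=-\Id/n$.

\textbf{Organization.}
Section~\ref{sec:preliminaries} derives the integral consequences of
stationarity, and Section~\ref{sec:gradient} proves the gradient bounds.
Section~\ref{sec:weights} contains the weighted identity and the rigidity
criterion. Theorems~\ref{thm:main} and~\ref{thm:all-n} are proved in
Sections~\ref{sec:three} and~\ref{sec:all-n}.

\section{Stress tensor and the harmonic part of the torsion function}
\label{sec:preliminaries}

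From now on $\Omega$ is stationary. Put
\[
c=\frac{n-1}{n},\qquad k=\frac{n+1}{n},\qquad
G(r)=\beta^2r^2+2r+2C,\qquad \Gamma(r)=G(r)-cr.
\]
On $\partial\Omega$, let $\nabla_T$ be the tangential gradient and write
\[
m=\beta u=-u_\nu,\qquad t=|\nabla_Tu|^2.
\]
Then \eqref{eq:stationary} reads
\begin{equation}\label{eq:H}
\beta u^2H=G(u)-t\qquad\text{on }\partial\Omega.
\end{equation}

We start with the Pohozaev identity. The computation is that of
\cite[Lemma~2.1]{LY2}, carried out in dimension $n$.

\begin{lemma}\label{lem:pohozaev}
We have
\begin{equation}\label{eq:pohozaev}
-2C|\Omega|=k\int_\Omega u\dx+\frac1n\int_\Omega|\nabla u|^2\dx.
\end{equation}
\end{lemma}

\begin{proof}
The tensor
$\mathsf T=(\frac12|\nabla u|^2-u-C)\Id-\nabla u\otimes\nabla u$ is
divergence-free. With $\sigma=\beta u^2/2$, the Robin condition and
\eqref{eq:H} give $\mathsf T\nu=\nabla_T\sigma-\sigma H\nu$. The divergence
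theorem in $\Omega$, followed by the one on $\partial\Omega$, yields
\[
\int_\Omega\Bigl(\frac{n-2}2|\nabla u|^2-n(u+C)\Bigr)\dx
=\int_{\partial\Omega}\mathsf T\nu\cdot x\dS
=-(n-1)\int_{\partial\Omega}\sigma\dS.
\]
Testing \eqref{eq:state} with $u$ gives
\begin{equation}\label{eq:energy}
\beta\int_{\partial\Omega}u^2\dS=\int_\Omega(u-|\nabla u|^2)\dx,
\end{equation}
and \eqref{eq:pohozaev} follows.
\end{proof}

In particular $C<0$, so $\Gamma$ has exactly one positive zero. Replacing
$(\Omega,u,\beta)$ by
$(\lambda^{-1}\Omega,\lambda^{-2}u(\lambda\,\cdot),\lambda\beta)$ multiplies
this zero by $\lambda^{-2}$. It preserves stationarity, mean convexity and
the Biot number. \emph{We assume henceforth that this zero is $1$.} Then
$-2C=\beta^2+k$ and
\begin{equation}\label{eq:G}
G(r)=2r-k+\beta^2(r^2-1),\qquad
\Gamma(r)=(r-1)\bigl(k+\beta^2(r+1)\bigr).
\end{equation}
For a ball, this normalization means that $u=1$ on the boundary.

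Let $v\in C^{2,\alpha}(\overline\Omega)$ solve $-\Delta v=1$ in $\Omega$ with
$v=0$ on $\partial\Omega$. Set
\[
h=u-v,\qquad A=D^2v+\frac1n\Id,\qquad P=|\nabla v|^2+\frac2nv,
\qquad q=-v_\nu\ \text{ on }\partial\Omega.
\]
Then $h$ is harmonic, $v>0$ in $\Omega$, and $q>0$. The matrix field $A$ is
trace-free and divergence-free. We write $|A|$ for its Frobenius norm and
$A(e,g)=e\cdot Ag$. In $\Omega$,
\begin{equation}\label{eq:bochner}
\nabla P=2A\nabla v,\qquad \diver(A\nabla v)=|A|^2.
\end{equation}
On $\partial\Omega$ we have $\Delta v=v_{\nu\nu}+Hv_\nu$, and hence
\begin{equation}\label{eq:boundary-data}
h=u,\qquad h_\nu=q-m,\qquad P=q^2,\qquad A(\nabla v,\nu)=q(c-Hq).
\end{equation}

We shall apply the divergence theorem to fields that are continuous on
$\overline\Omega$ and locally Lipschitz in $\Omega$, with bounded divergence.
This is justified by exhausting $\Omega$ by inner parallel sets. In
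particular,
\begin{equation}\label{eq:green}
\int_{\partial\Omega}Fq\dS=\int_\Omega(F+v\Delta F)\dx
\end{equation}
whenever $\nabla F$ is such a field.

The next lemma is a Robin version of the identity behind Weinberger's proof;
for the Dirichlet version see Magnanini and Poggesi \cite{MP}.

\begin{lemma}\label{lem:weinberger}
We have
\begin{equation}\label{eq:weinberger}
\int_{\partial\Omega}\bigl(\Gamma(u)+q^2-m^2\bigr)q\dS
=2\int_\Omega v|A|^2\dx-\frac1n\int_\Omega|\nabla h|^2\dx.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int_\Omega|\nabla v|^2=\int_\Omega v$ and
$\int_\Omega\nabla v\cdot\nabla h=0$. Since $\Gamma(u)-m^2=ku+2C$,
\eqref{eq:green} and \eqref{eq:pohozaev} imply
\[
\int_{\partial\Omega}(\Gamma(u)-m^2)q\dS
=k\int_\Omega h\dx+2C|\Omega|
=-\frac{n+2}n\int_\Omega v\dx-\frac1n\int_\Omega|\nabla h|^2\dx.
\]
Taking $F=P$ in \eqref{eq:green} gives
\[
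\int_{\partial\Omega}q^3\dS
=\frac{n+2}n\int_\Omega v\dx+2\int_\Omega v|A|^2\dx.
\]
Add the two identities.
\end{proof}

\section{Gradient bounds from mean convexity}\label{sec:gradient}

For the rest of the paper we also assume $H\ge0$. By \eqref{eq:H},
\begin{equation}\label{eq:t-range}
0\le t\le G(u)\qquad\text{on }\partial\Omega.
\end{equation}
The function $G$ is increasing on $(0,\infty)$, and $G(k/2)<0<G(1)$. Thus
\[
J:=\{r>0:G(r)\ge0\}=[r_0,\infty),\qquad \frac k2<r_0<1.
\]
By \eqref{eq:t-range} and the maximum principle,
$h(\overline\Omega)\subset J$. For $r\in J$ define
\[
s(r)=\sqrt{c(2r-k)},\qquad Q(r)=\beta r+s(r).
\]
Alongside $P$ we use
\[
Y=|\nabla u|^2+\frac2nv,\qquad Z=\nabla u\cdot\nabla v+\frac2nv.
\]

Using the sign of the curvature to control the normal derivative of
$|\nabla v|^2$ goes back to Payne \cite{Payne}. The point here is to compare
with a function of $h$, so that the bound adapts to the local size of $u$.

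\begin{proposition}\label{prop:gradient}
On $\overline\Omega$ we have
\begin{equation}\label{eq:P-bound}
P\le Q(h)^2
\end{equation}
and, for every $\lambda\ge0$,
\begin{equation}\label{eq:joint-bound}
Y+2\lambda Z+\lambda^2P\le G(h)+\bigl(\beta h+\lambda Q(h)\bigr)^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $U>0$ satisfy $-\Delta U=1$ in $\Omega$, and put
$P_U=|\nabla U|^2+2U/n$ and $A_U=D^2U+\Id/n$. The identities
\eqref{eq:bochner} hold for $U$, so
\begin{equation}\label{eq:kato}
\Delta\sqrt{P_U}
=\frac{P_U|A_U|^2-|A_U\nabla U|^2}{P_U^{3/2}}\ge0.
\end{equation}

Since $Q$ is concave, $\Theta=\sqrt P-Q(h)$ is subharmonic. It belongs to
$C^1(\overline\Omega)$ because $P>0$ on $\overline\Omega$. Suppose that its
maximum is positive. At a boundary maximum point we then have
$q-m>s(u)$ and $\Theta_\nu\ge0$. But \eqref{eq:boundary-data} and $ss'=c$
give
\[
\Theta_\nu=c-Hq-(\beta+s'(u))(q-m)<c-s'(u)s(u)=0.
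\]
This contradiction proves \eqref{eq:P-bound}.

Next take $U=(u+\lambda v)/(1+\lambda)$. Then
\begin{equation}\label{eq:PU}
(1+\lambda)^2P_U=Y+2\lambda Z+\lambda^2P+\frac2n(1+\lambda)h.
\end{equation}
On the boundary, $|\nabla u+\lambda\nabla v|^2=t+(m+\lambda q)^2$. By
\eqref{eq:t-range} and \eqref{eq:P-bound}, for each $\varepsilon>0$ we have
$(1+\lambda)^2P_U\le\Xi_\varepsilon(u)$ there, where
\[
\Xi_\varepsilon(r)=G(r)+(1+\varepsilon)(1+\lambda)^2\beta^2r^2
+(1+\varepsilon^{-1})\lambda^2c(2r-k)+\frac2n(1+\lambda)r.
\]
This quadratic polynomial has positive leading coefficient, is negative at
$0$, and is positive on $J$. Its roots are therefore real, and its square
root is concave on $J$. By \eqref{eq:kato}, the function
$(1+\lambda)\sqrt{P_U}-\sqrt{\Xi_\varepsilon(h)}$ is subharmonic. Hence
$(1+\lambda)^2P_U\le\Xi_\varepsilon(h)$ on $\overline\Omega$. Taking the
infimum over $\varepsilon$ at each point and using \eqref{eq:PU} proves
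\eqref{eq:joint-bound}.
\end{proof}

\section{A weighted identity and a rigidity criterion}\label{sec:weights}

A \emph{system of weights} consists of continuous, piecewise $C^1$ functions
$f,\kappa,\eta,\psi$ on $J$ with
\[
f>0,\qquad\kappa\ge1,\qquad\eta\ge\tfrac12,\qquad\psi\ge0.
\]
Put $\zeta=f'/2-\eta$. In formulas on $\overline\Omega$, functions on $J$ are
evaluated at $h$, which equals $u$ on the boundary.

\begin{lemma}\label{lem:identity}
For every system of weights,
\begin{equation}\label{eq:identity}
\int_\Omega v|A|^2\dx+\int_\Omega\mathcal I\dx
=\int_{\partial\Omega}\mathcal B\,q\dS,
\end{equation}
where
\begin{align*}
\mathcal I&=f|A|^2-2A(\nabla h,\kappa\nabla u-\zeta\nabla v)
+\Bigl(\psi'-\frac1{2n}-\frac{n-2}n\kappa-\eta'P-\kappa'Z\Bigr)|\nabla h|^2,\\
\mathcal B&=f(c-Hq)-\kappa t+\frac\Gamma2+\psi\Bigl(1-\frac mq\Bigr)
-(\kappa+\eta-1)m(q-m)-\Bigl(\eta-\frac12\Bigr)(q-m)^2.
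\end{align*}
\end{lemma}

\begin{proof}
Consider the Rellich field
$\mathcal R=|\nabla h|^2\nabla v-2(\nabla h\cdot\nabla v)\nabla h$. Since $h$
is harmonic,
\[
\diver\mathcal R=-\frac{n-2}n|\nabla h|^2-2A(\nabla h,\nabla h),
\qquad
\mathcal R\cdot\nabla h=-|\nabla h|^2\,\nabla h\cdot\nabla v.
\]
On the boundary, $\mathcal R\cdot\nu=q\bigl((q-m)^2-t\bigr)$. Let
\[
X=fA\nabla v-(\kappa+\eta)P\nabla h+\kappa\mathcal R+\psi\nabla h.
\]
We use \eqref{eq:bochner}, $\nabla h+\nabla v=\nabla u$ and
$P+\nabla h\cdot\nabla v=Z$ to obtain
\[
\diver X=\mathcal I+\frac1{2n}|\nabla h|^2\qquad\text{a.e. in }\Omega.
\]
Corners of the weights are harmless, since $\nabla h=0$ almost everywhere on
each level set of $h$. By \eqref{eq:boundary-data},
\[
X\cdot\nu=fq(c-Hq)-\kappa tq-(\eta q+\kappa m)q(q-m)+\psi(q-m)
=\mathcal Bq-\frac12(\Gamma+q^2-m^2)q.
\]
Apply the divergence theorem and add one half of \eqref{eq:weinberger}.
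\end{proof}

To estimate $\mathcal B$, define the following functions of $r\in J$:
\begin{equation}\label{eq:boundary-functions}
\begin{gathered}
\phi=\frac fr,\qquad \omega=(\kappa+\eta-1)\beta^2r^2,\qquad
\Psi=\omega+\phi G,\\
\chi=\Bigl(\phi-\frac12\Bigr)\Gamma,\qquad
K=\kappa G-cf-\frac\Gamma2=(\kappa-\phi)G+\chi.
\end{gathered}
\end{equation}
The last equality uses $cf=\phi(G-\Gamma)$. To estimate $\mathcal I$, define
\begin{equation}\label{eq:interior-functions}
a_1=\frac{c\kappa^2}f,\qquad
a_2=\frac{\kappa'}2-\frac{c\kappa\zeta}f,\qquad
a_3=\eta'+\frac{c\zeta^2}f,\qquad
\gamma=\max\Bigl\{a_3,\frac{a_2^2}{a_1}\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that there are a system of weights with $a_2\ge0$, a convex function
$\rho\in C^{1,1}_{\mathrm{loc}}(J)$, and a nonnegative nonincreasing function
$\theta\in C^1(J)$ such that on $J$,
\begin{gather}
\bigl(\sqrt\psi-\sqrt\Psi\bigr)^2\le\chi-\rho,\tag{W1}\label{W1}\\
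\bigl(\sqrt\psi-\sqrt\omega\bigr)^2\le K-\rho,\tag{W2}\label{W2}\\
\psi'+\theta\ge\frac1{2n}+\frac{n-2}n\kappa
+a_1(G+\beta^2r^2)+2a_2\beta rQ+\gamma Q^2,\tag{W3}\label{W3}\\
\theta\,(G+\beta^2r^2)\le\rho.\tag{W4}\label{W4}
\end{gather}
Conditions involving derivatives are imposed away from the corners of the
weights. Then $\Omega$ is a ball.
\end{proposition}

\begin{proof}
\emph{Step 1: The boundary term.}
By \eqref{eq:H}, $fHq=\phi(G-t)q/m$. Put $y=q/m>0$ and discard the last term
of $\mathcal B$. This gives
\[
\mathcal B\le cf+\frac\Gamma2-\kappa t+\psi+\omega
-\bigl(\omega+\phi(G-t)\bigr)y-\frac\psi y.
\]
The right side is affine in $t$, and $t\in[0,G]$. By the
arithmetic--geometric mean inequality, it is at most
$(\sqrt\psi-\sqrt\Psi)^2-\chi$ at $t=0$ and at most
$(\sqrt\psi-\sqrt\omega)^2-K$ at $t=G$. So \eqref{W1} and \eqref{W2} give
$\mathcal B\le-\rho$. Since $\rho(h)$ is subharmonic, \eqref{eq:green}
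yields
\begin{equation}\label{eq:B-estimate}
\int_{\partial\Omega}\mathcal Bq\dS\le-\int_\Omega\rho(h)\dx.
\end{equation}

\emph{Step 2: The interior term.}
For $e,g\in\R^n$, the trace-free symmetric part of $e\otimes g$ has squared
norm
\[
\frac12|e|^2|g|^2+\Bigl(\frac12-\frac1n\Bigr)(e\cdot g)^2\le c|e|^2|g|^2.
\]
Therefore $f|A|^2-2A(e,g)\ge-c|e|^2|g|^2/f$. Moreover, $v\ge0$ implies
$|\kappa\nabla u-\zeta\nabla v|^2\le\kappa^2Y-2\kappa\zeta Z+\zeta^2P$. Thus
\[
\mathcal I\ge\Bigl(\psi'-\frac1{2n}-\frac{n-2}n\kappa
-a_1Y-2a_2Z-a_3P\Bigr)|\nabla h|^2.
\]
At a given point, apply Proposition~\ref{prop:gradient} with
$\lambda=a_2/a_1\ge0$:
\begin{align*}
a_1Y+2a_2Z+a_3P
&\le a_1(Y+2\lambda Z+\lambda^2P)+\Bigl(\gamma-\frac{a_2^2}{a_1}\Bigr)P\\
&\le a_1(G+\beta^2h^2)+2a_2\beta hQ+\gamma Q^2.
\end{align*}
By \eqref{W3}, $\mathcal I\ge-\theta(h)|\nabla h|^2$ almost everywhere.

\emph{Step 3: Conclusion.}
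Since $v=0$ on the boundary and $\theta'\le0$,
\[
\int_\Omega\theta(h)\nabla h\cdot\nabla v\dx
=-\int_\Omega v\,\theta'(h)|\nabla h|^2\dx\ge0.
\]
Expand $|\nabla u|^2=|\nabla h+\nabla v|^2$, and then use
\eqref{eq:joint-bound} with $\lambda=0$ and \eqref{W4}. We find
\[
-\int_\Omega\mathcal I\dx\le\int_\Omega\theta(h)|\nabla h|^2\dx
\le\int_\Omega\theta(h)|\nabla u|^2\dx\le\int_\Omega\rho(h)\dx.
\]
Together with \eqref{eq:identity} and \eqref{eq:B-estimate}, this gives
$\int_\Omega v|A|^2\dx\le0$. Hence $A=0$ and
$v=(R^2-|x-x_0|^2)/(2n)$ for some $x_0$ and $R>0$. It follows that
$\Omega\subset B_R(x_0)$ and $\partial\Omega\subset\partial B_R(x_0)$, so
$\Omega=B_R(x_0)$.
\end{proof}

Both theorems use the simplest weights on at least part of $J$. We record
their properties. From now on we write
\[
d=r-1.
\]

\begin{lemma}\label{lem:linear}
On a subinterval of $J$ where $f=r-\frac12$, $\kappa=1$ and $\eta=\frac12$,
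we have $a_1=c/f$, $a_2=\gamma=0$, and
\[
\omega=\frac{\beta^2r^2}2,\qquad
\chi=\frac{d^2}{2r}\bigl(k+\beta^2(r+1)\bigr),\qquad
\Psi=(2r-k)\phi+\beta^2\ell,
\]
where $\ell(r)=\frac32r^2-\frac r2-1+\frac1{2r}$ satisfies
\begin{equation}\label{eq:ell}
\ell'\ge\frac{2r^2-1}f.
\end{equation}
At points where $r\le1$ and $0\le\psi\le\Psi$, condition \eqref{W1} implies
\eqref{W2}.
\end{lemma}

\begin{proof}
The formulas follow by substitution. Since $0<2r-1\le r^2$,
\[
\ell'-\frac{2r^2-1}f=r-\frac32+\frac1{2r-1}-\frac1{2r^2}
\ge\frac r2+\frac r2+\frac1{2r^2}-\frac32\ge0.
\]
For $r\le1$ we have $\phi\le\frac12$, and so $K\ge\phi G+\chi$. Assume
\eqref{W1}; in particular $\chi\ge\rho$. If $\psi\ge\omega$, then
$(\sqrt\psi-\sqrt\omega)^2\le\psi-\omega\le\phi G\le K-\rho$. If
$\psi<\omega$, then $\omega\le\Psi$ gives
$(\sqrt\psi-\sqrt\omega)^2\le(\sqrt\psi-\sqrt\Psi)^2\le K-\rho$.
\end{proof}

\section{Rigidity in three dimensions}\label{sec:three}

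Let $n=3$, so that $c=\frac23$ and $k=\frac43$. Put
$\xi=r-\frac23=d+\frac13$, which is positive on $J$. Then
\[
G=2\xi+\beta^2(r^2-1),\qquad
\Gamma=\frac43d+\beta^2(r^2-1),\qquad s^2=\frac43\xi.
\]
With $d_\pm=\max\{\pm d,0\}$, we choose
\begin{equation}\label{eq:weights}
\begin{gathered}
f=\frac12+d+d_+^2,\qquad \kappa=1+\frac32d_+,\qquad
\eta=\frac12+\frac14d_+,\\
\rho=\Bigl(\frac58+\beta^2\Bigr)d_-^2,\qquad \theta=\frac{5d_-^2}{16\xi}.
\end{gathered}
\end{equation}
The function $\rho$ is convex and $C^{1,1}$, and $\theta$ is nonnegative,
nonincreasing and $C^1$ on $J$. We define $\psi$ separately on the two sides
of $r=1$.

\begin{lemma}\label{lem:low}
For $r\in J$ with $r\le1$, put $\tau=-3d\in[0,1)$ and
\[
\psi=p+\beta^2\ell,\qquad
p=\frac13-\frac{25}{54}\tau+\frac4{81}\tau^2+\frac{13}{162}\tau^4.
\]
Then $\psi\ge0$, $a_2=0$, and \eqref{W1}--\eqref{W4} hold on this range.
\end{lemma}

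\begin{proof}
Lemma~\ref{lem:linear} applies. We have $\xi=(1-\tau)/3$ and
$f=(3-2\tau)/6$. On $[\frac23,1]$ both $\ell$ and $\ell'$ are positive,
because $\ell$ is convex, $\ell(\frac23)=\frac1{12}$ and
$\ell'(\frac23)=\frac38$.

\emph{Conditions \eqref{W1} and \eqref{W2}.}
Let $\delta=\Psi-\psi=2\xi\phi-p$. From
$2\xi\phi=\frac13-\frac49\tau+\frac{2\tau^2}{27r}$ we obtain
\[
162\,\delta=3\tau+4\tau^2+12\tau^2\,\frac{\tau}{3-\tau}-13\tau^4.
\]
Since $\tau^2/2\le\tau/(3-\tau)\le\tau/2$, it follows that
\[
0\le162\,\delta\le\tau(1-\tau)N,\qquad N:=3+7\tau+13\tau^2\le3+20\tau.
\]
Also $\phi\ge\frac14$, so $\Psi\ge2\xi\phi\ge(1-\tau)/6$. As $N\le23$, this
shows that $0\le\psi\le\Psi$. Next,
\[
5-(1-\tau)N=(1-2\tau)^2(2+3\tau)+\tau(1-\tau)^2\ge0.
\]
Consequently,
\[
\bigl(\sqrt\psi-\sqrt\Psi\bigr)^2\le\frac{\delta^2}\Psi
\le\frac{(1-\tau)N^2}{486}\,d^2\le\frac{5(3+20\tau)}{486}\,d^2
\le\Bigl(\frac1{24}+\frac29\tau\Bigr)d^2.
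\]
On the other hand, $1/r\ge1+\tau/3$ gives
$\chi\ge(\frac23+\frac29\tau+\beta^2)d^2$. This proves \eqref{W1}, and
\eqref{W2} follows from Lemma~\ref{lem:linear}.

\emph{Condition \eqref{W3}.}
Its right side is
\[
\frac12+\frac{4\xi}{3f}+\frac23\beta^2\,\frac{2r^2-1}f.
\]
The last term is at most $\beta^2\ell'$, by \eqref{eq:ell} and $\ell'>0$. For
the other terms,
\[
\frac12+\frac{4\xi}{3f}
=\frac{25}{18}-\frac8{27}\tau-\frac{16\tau^2}{27(3-2\tau)},
\qquad
\frac{\mathrm dp}{\mathrm dr}=\frac{25}{18}-\frac8{27}\tau-\frac{26}{27}\tau^3.
\]
We have $(3-2\tau)(1+2\tau)\le4$ and
$(1-\tau)(\tau-\frac29)\le(\frac7{18})^2$. Therefore
\[
\frac12+\frac{4\xi}{3f}-\frac{\mathrm dp}{\mathrm dr}
\le\frac23\tau^2\Bigl(\tau-\frac29\Bigr)
\le\frac{49}{486}\,\frac{\tau^2}{1-\tau}
\le\frac5{48}\,\frac{\tau^2}{1-\tau}=\theta.
\]

\emph{Condition \eqref{W4}.}
On $[\frac23,1]$ we have $2r^2-1\le3\xi$. Hence
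\[
\theta\,(G+\beta^2r^2)\le\theta\xi(2+3\beta^2)
=\Bigl(\frac58+\frac{15}{16}\beta^2\Bigr)d^2\le\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:high}
For $r\ge1$, put $\psi=p_0+\beta p_1+\beta^2p_2$, where
\[
p_0=\frac13+\frac53d+\frac73d^2,\qquad p_1=\frac{12}5\,d\,r\,s,\qquad
p_2=\Bigl(\frac12+\frac74d\Bigr)r^2+\phi\,(r^2-1).
\]
Then $\psi\ge0$, $a_2\ge0$, and \eqref{W1}--\eqref{W4} hold on this range.
\end{lemma}

\begin{proof}
Clearly $\psi\ge0$. Here $\rho=\theta=0$, so \eqref{W4} holds. From
\eqref{eq:weights},
\[
\zeta=\frac34d,\qquad \phi=d+\frac1{2r},\qquad
\omega=\Bigl(\frac12+\frac74d\Bigr)\beta^2r^2,\qquad
K=p_0+\beta^2\Bigl(\kappa-\frac12\Bigr)(r^2-1).
\]
In particular,
\begin{equation}\label{eq:elementary}
\omega\ge\frac32\xi\beta^2r^2,\qquad \frac r2\le\phi\le\kappa-\frac12,
\qquad r\le3\xi.
\end{equation}

\emph{Condition \eqref{W2}.}
By \eqref{eq:elementary}, $\omega\le\psi\le\omega+K+\beta p_1$. Since
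$K\ge\frac73d^2$,
\[
\beta^2p_1^2=\frac{192}{25}\,\xi\beta^2r^2d^2
\le14\,\xi\beta^2r^2d^2\le4\omega K.
\]
Thus $\sqrt\omega\le\sqrt\psi\le\sqrt\omega+\sqrt K$.

\emph{Condition \eqref{W1}.}
A direct computation gives
\[
\psi-\Psi=\frac{rd}3+\frac{2d^2}{3r}+\beta p_1\ge0.
\]
It therefore suffices to show $\psi-\Psi-\chi\le2\sqrt{\chi\Psi}$. Put
$z=\beta\sqrt r$. Using $r\ge1$ and \eqref{eq:elementary}, we have
\[
\chi=\frac{2r-1}{2r}\,d^2\Bigl(\frac43+\beta^2(r+1)\Bigr)
\ge d^2\Bigl(\frac23+z^2\Bigr),
\qquad
\Psi\ge\omega+2\xi\phi\ge\frac32\,\xi r\Bigl(\frac23+z^2\Bigr).
\]
Let $E=d\sqrt{\xi r/3}$, so that $E\ge rd/3$. Then
\[
2\sqrt{\chi\Psi}\ge\sqrt{18}\Bigl(\frac23+z^2\Bigr)E
\ge\Bigl(\frac83+4z^2\Bigr)E,
\qquad
\psi-\Psi-\chi\le\Bigl(1+\frac{24}5z\Bigr)E.
\]
The polynomial $4z^2-\frac{24}5z+\frac53$ has negative discriminant, so
\eqref{W1} holds.

\emph{Condition \eqref{W3}.}
We have $\kappa^2-2f=d+d^2/4$ and $\frac52f-\kappa^2=(1-d)^2/4$. Hence
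\[
\frac43\le a_1\le\frac53,\qquad
0<a_2=\frac{3+2d}{8f}\le\frac34,\qquad
a_3=\frac14+\frac{3d^2}{8f}.
\]
Since $3+2d+3d^2\le6f$, we also have $a_2+a_3\le1$. It follows that
\begin{equation}\label{eq:gamma}
\gamma\le\max\Bigl\{a_3,\frac{27}{64}\Bigr\},\qquad
a_2+\gamma\le\frac65,\qquad 2a_2+\gamma\le2.
\end{equation}
The right side of \eqref{W3} equals $b_0+\beta b_1+\beta^2b_2$, where
\begin{gather*}
b_0=\frac12+\frac d2+2\xi a_1+\frac43\xi\gamma,\qquad
b_1=2(a_2+\gamma)rs,\\
b_2=a_1(2r^2-1)+(2a_2+\gamma)r^2.
\end{gather*}
We show that $p_j'\ge b_j$ for each $j$.

For $j=0$ it suffices, by \eqref{eq:gamma}, to replace $\gamma$ first by
$a_3$ and then by $27/64$. The quantity
\[
f\,(p_0'-b_0)=\Bigl(\frac76+\frac{25}6d-\frac43\xi\gamma\Bigr)f
-\frac43\xi\kappa^2
\]
becomes, respectively,
\[
\frac{3+d\,(11-10d+12d^2)}{36}
\qquad\text{and}\qquad
\frac{13+d\,(33-120d+174d^2)}{288}.
\]
Both quadratics in parentheses have negative discriminant, so both
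expressions are positive.

For $j=1$, we have $p_1'\ge\frac{12}5rs\ge b_1$ by \eqref{eq:gamma}.

For $j=2$, the inequality $\phi'\ge0$ gives
\[
p_2'\ge\frac74r^2+\Bigl(1+\frac72d\Bigr)r+2f
=\frac{15}4+10d+\frac{29}4d^2,
\]
whereas
\[
b_2\le\frac53(2r^2-1)+2r^2=\frac{11}3+\frac{32}3d+\frac{16}3d^2.
\]
The difference of the two bounds is $(1-8d+23d^2)/12>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be mean-convex and stationary, normalized as in \eqref{eq:G}.
The functions $\psi$ of Lemmas~\ref{lem:low} and~\ref{lem:high} both equal
$\frac13+\frac12\beta^2$ at $r=1$. Together with \eqref{eq:weights}, they
therefore form a system of weights on $J$. By the two lemmas,
Proposition~\ref{prop:criterion} applies, and $\Omega$ is a ball. Conversely,
on a ball $u$ is radial, so \eqref{eq:stationary} holds.
\end{proof}

\section{Rigidity in all dimensions for large Biot number}\label{sec:all-n}

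When $\beta$ is large after normalization, the weights of
Lemma~\ref{lem:linear} work on the whole of $J$, uniformly in the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:all-n}]
Again only one direction needs proof. Let $\Omega$ be stationary, normalized
as in \eqref{eq:G}. Since $\beta\int_{\partial\Omega}u\dS=|\Omega|$, the
identities \eqref{eq:pohozaev} and \eqref{eq:energy} and the Cauchy--Schwarz
inequality give
\[
(\beta^2+k)|\Omega|\ge k\int_\Omega u\dx
\ge k\beta\int_{\partial\Omega}u^2\dS
\ge\frac{k|\Omega|^2}{\beta|\partial\Omega|}.
\]
Thus $6\le\beta|\Omega|/|\partial\Omega|\le\beta^2(\beta^2+1)$, and
$\beta^2\ge2$. For $r\in J$ with $r\le1$ we then have
$0\le G(r)\le2r^2+2r-3$. Hence $J\subset(\frac45,\infty)$. Choose
\[
f=r-\frac12,\qquad\kappa=1,\qquad\eta=\frac12,\qquad
\psi=\Psi+2d,\qquad\rho=\theta=0.
\]
Since $\Psi\ge\omega\ge r^2$, we have $\psi\ge r^2+2r-2\ge\frac6{25}$. So
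this is a system of weights with $a_2=0$, and \eqref{W4} is trivial.

\emph{Condition \eqref{W3}.}
We have $0\le G+\beta^2r^2\le2f+\beta^2(2r^2-1)$. By \eqref{eq:ell}, the right
side of \eqref{W3} is at most $3-\frac3{2n}+\beta^2\ell'$. Since $2r^2\ge1$,
\[
\psi'=4-\frac k{2r^2}+\beta^2\ell'\ge3-\frac1n+\beta^2\ell'.
\]

\emph{Condition \eqref{W1}.}
We have
\[
\bigl(\sqrt\psi-\sqrt\Psi\bigr)^2=\frac{4d^2}{(\sqrt\psi+\sqrt\Psi)^2},
\qquad \chi\ge\Bigl(1+\frac3{2r}\Bigr)d^2.
\]
For $r\le1$, the denominator is at least $(\sqrt6+4)^2/25>\frac85$, and
$\chi\ge\frac52d^2$. For $r\ge1$, the denominator is at least $4$, and
$\chi\ge d^2$. So \eqref{W1} holds in both cases.

\emph{Condition \eqref{W2}.}
For $r\le1$ this follows from Lemma~\ref{lem:linear}. For $r\ge1$, we have
$\psi\ge\omega$ and
\[
K=\frac{G-cd}2\ge\frac{\beta^2(r^2-1)}2,\qquad \frac G{2r}\le1+\beta^2d.
\]
Using $\beta^2\ge2$ once more,
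\[
\psi-\omega-K=\Bigl(\frac G{2r}+2+\frac c2\Bigr)d
\le\Bigl(\frac72+\beta^2d\Bigr)d
\le\beta^2(r^2-1)\le2\sqrt{\omega K}.
\]
This is \eqref{W2}. Proposition~\ref{prop:criterion} shows that $\Omega$ is
a ball.
\end{proof}

\begin{remark}
Proposition~\ref{prop:criterion} is valid for all $n\ge2$ and $\beta>0$. The
dimension in Theorem~\ref{thm:main} and the threshold in
Theorem~\ref{thm:all-n} enter only through the construction of the weights.
The constant $6$ has not been optimized. We do not know whether
\eqref{W1}--\eqref{W4} can be solved for small $\beta$ when $n\ge4$.
\end{remark}

\end{document}
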